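\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\begin{frontmatter}

\title{Approximating Large Spatial Covariances with Full-Scale Models:\\
Sharp Limits on Rank and Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A full-scale model represents the covariance of $n$ spatial observations as a
matrix of rank $r$ plus a matrix with $m$ nonzero entries per row. We determine
how close the best such model can come, in Kullback--Leibler divergence, to a
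Mat\'ern field of any smoothness in $d$ dimensions, or to a nonstationary
Whittle--Mat\'ern field on a closed manifold. The optimization is over all basis
functions, coefficient covariances and sparsity patterns. There is a transition
at $rm\asymp n$. Below it we find the exact order of the divergence for every
nugget variance; with no nugget it is $(n/m)\log\{n/(rm)\}$. Above it an explicit
model has divergence at most of order $(n/m)\exp\{-c(rm/n)^{1/d}\}$, and this
exponent is optimal among compactly supported models for non-Markov Mat\'ern
fields observed without noise on a grid. In that setting an accurate model needs
$r+m$ of order exactly $\sqrt n(\log n)^{d/2}$. With a fixed nugget, the sparse
component lowers the required budget by a power of $n$ if and only if the
smoothness is less than $3d/4$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Gaussian models for large spatial datasets must trade accuracy for covariance
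matrices that can be stored and factored. Consider a mean zero process on a
$d$-dimensional domain $\Omega$, observed at $n$ sites as
\begin{equation}\label{eq:obs}
  Y(x)=Z(x)+\varepsilon(x),
\end{equation}
where $Z$ is spatially correlated and $\varepsilon$ is white noise with variance
$\tau^2$. Fixed rank kriging \cite{frk} and the predictive process
\cite{banerjee} replace $Z$ by an expansion in a few basis functions. Covariance
tapering \cite{furrer} instead sets distant covariances to zero. Each has a known
weakness. Stein \cite{stein14} showed that a low-rank matrix plus a multiple of
the identity can approximate the likelihood very poorly, and he found that
tapering is often no better than using independent blocks \cite{stein13}.

The full-scale approximation \cite{stein08,sang} uses both devices. It takes the
covariance matrix of the observations to be
\begin{equation}\label{eq:fs}
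  \m F=\m L+\m D,\qquad \m L\text{ of low rank},\quad \m D\text{ sparse}.
\end{equation}
A version with block-diagonal $\m D$ is used in machine learning
\cite{snelson}. Recently LeDuc, Kleiber and Matsuo \cite{fsbgl} proposed the
full-scale basis graphical lasso (FSBGL), in which
$\m L=\boldsymbol\Psi\m Q^{-1}\boldsymbol\Psi^T$ for a basis matrix
$\boldsymbol\Psi$ and a sparse precision matrix $\m Q$ estimated as in
\cite{bgl}. In their application the compactly supported component improved the
fit considerably, while a change of basis had almost no effect.

All of these models rest on the premise that a modest rank and a short range
together can represent a realistic field. We know of no theorem that says when
the premise holds. The existing theory treats one component at a time, and
usually one construction of it. The ability to optimize both components, with
each free to compensate for the errors of the other, is what makes the question
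difficult.

In this work we answer it for Whittle--Mat\'ern fields. Let $r$ be the rank of
$\m L$ and $m$ the average number of nonzero entries in a row of $\m D$. When
$rm$ is less than a small multiple of $n$, we find the order of the smallest
Kullback--Leibler divergence over \emph{all} matrices \eqref{eq:fs}, uniformly in
$n$, $r$, $m$ and $\tau^2$. When $rm$ exceeds $n$, we construct models whose
divergence is exponentially small, and we show that the exponent cannot in general
be improved with compact support. The results give the smallest budget $r+m$ for
which a full-scale model can be accurate, and show how that budget should be
divided.

\section{Methods}

This section sets out the fields and the class of approximations, states the main
result, and describes the bounds from which it follows. Proofs are in
\ref{app}.

\subsection{Statistical Model}

We work in either of two settings. In the first, $\Omega=[0,1]^d\subset\R^d$,
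$\Delta$ is the Laplacian of $\R^d$, and $\kappa>0$ is constant. In the second,
$\Omega$ is a smooth closed Riemannian manifold of dimension $d$, such as the
sphere, $\Delta$ is its Laplace--Beltrami operator, and $\kappa$ is a smooth
positive function. Fix $\nu>0$, put
\[
  \alpha=\nu+d/2,\qquad A=(\kappa^2-\Delta)^{1/2},
\]
and let $Z$ be the Gaussian field with covariance operator $A^{-2\alpha}$. In the
first setting $Z$ is the Mat\'ern field of smoothness $\nu$. In the second it is
in general nonstationary, with local range and anisotropy set by $\kappa$ and the
metric \cite{lindgren}.

Unless stated otherwise, the sites $x_1,\dots,x_n\in\Omega$ are at distance at
least $\delta n^{-1/d}$ from one another, for a fixed $\delta>0$. Let $\m K$ be
the covariance matrix of $Z$ at the sites and let $\Sig=\m K+\tau^2\m I$, where
$\tau\ge0$. Positive constants $c,C$, and those implied by $\lesssim$ and
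$\asymp$, depend only on $\Omega,\kappa,\nu$ and $\delta$. In particular they do
not depend on $\tau$.

For integers $r\ge1$ and $1\le m\le n$, let $\mathcal F(r,m)$ be the set of
positive definite matrices $\m L+\m D$ in which $\m L$ is symmetric with rank at
most $r$, and $\m D$ is symmetric with at most $nm$ nonzero entries. The nonzero
entries may lie anywhere, and neither component has to be positive semidefinite.
Every model of the form \eqref{eq:fs} is therefore covered, however its basis,
knots, graph, taper and nugget are chosen. We study
\[
  \mathcal E(r,m)=\inf_{\m F\in\mathcal F(r,m)}\KL(\Sig\|\m F),\qquad
  \KL(\Sig\|\m F)=\tfrac12\left\{\tr(\m F^{-1}\Sig)-n-\log\det(\m F^{-1}\Sig)\right\}.
\]
This is the expected log-likelihood lost by the best full-scale model.

\subsection{Approximation Error}

The answer is expressed through
\begin{equation}\label{eq:defs}
  M=\frac nm,\qquad s_t=n\,t^{-2\alpha/d},\qquad \sigma^2=\tau^2+s_M,\qquad
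  \gamma=\frac{s_r}{\sigma^2}.
\end{equation}
Here $M$ counts the disjoint neighborhoods of $m$ sites, and $s_j$ is the order of
the $j$th eigenvalue of $\m K$. Thus $\gamma$ compares the first modes beyond the
reach of $\m L$ with the variability at the scale that $\m D$ can reach. Define
\[
  \Phi=M\log\left(1+\frac rM\min\{\gamma,\gamma^2\}\right).
\]

\begin{thm}\label{thm:main}
There is a constant $c_0\in(0,1)$ such that the following hold.
\begin{enumerate}
\item[(a)] If $r\le c_0M$, then $\mathcal E(r,m)\asymp\Phi$.
\item[(b)] If $r>c_0M$, then
$\mathcal E(r,m)\lesssim M\exp\{-c(r/M)^{1/d}\}$.
\item[(c)] Let the sites form a regular grid in $[0,1]^d$, let $\tau=0$, and
suppose that $\alpha$ is not an integer. Let $\theta\le c$ and
$\theta^{-d}\le r\le cn$. If $\m F=\m L+\m D$ is positive definite, $\m L$ has
rank at most $r$, and $\m D_{ij}=0$ whenever $|x_i-x_j|>\theta$, then
\[
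  \KL(\Sig\|\m F)\gtrsim\theta^{-d}\exp\{-C\theta r^{1/d}\}.
\]
\end{enumerate}
The upper bounds in (a) and (b) are attained with $\m L$ and $\m D-\tau^2\m I$
positive semidefinite, and with $\m D$ vanishing beyond a distance of order
$M^{-1/d}$.
\end{thm}

A range $\theta$ corresponds to $M\asymp\theta^{-d}$, so (c) matches (b) up to the
constant in the exponent. Some condition on $\alpha$ is needed there. When
$d=\alpha=1$ the field is Markov, and conditioning on its values at points
$\theta$ apart gives an exact full-scale model of rank about $1/\theta$. The upper
bound in (a) uses rank at most $r-1$, so the case $r=1$ also gives the order for
purely sparse models.

\subsubsection{A Lower Bound for Every Sparsity Pattern}

\begin{prop}\label{prop:lower}
If $r\le c_0M$, then every $\m F\in\mathcal F(r,m)$ satisfies
$\KL(\Sig\|\m F)\gtrsim\Phi$. Moreover, the total variation distance between
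$N(0,\Sig)$ and $N(0,\m F)$ is at least $1-\exp(-c\,r\min\{1,\gamma^2\})$.
\end{prop}

The proof is a dichotomy. If many rows of $\m D-\tau^2\m I$ are small, then $\m F$
underestimates the variance of about $r$ smooth modes. If many rows are large,
then sparsity spreads their mass over at least about $M$ singular directions, and
this is too many for either $\m L$ or the leading modes of $\m K$ to cancel.

\subsubsection{Optimal Full-Scale Models}

Both upper bounds begin by dividing the spectrum of $Z$ as
$\lambda^{-2\alpha}=g_D(\lambda)+g_L(\lambda)$, where
\begin{equation}\label{eq:split}
  g_D(\lambda)=\frac1{N_p}\int_0^\theta t^{2\alpha-1}W_p(t\lambda)\,dt,\qquad
  W_p(u)=\left(\frac{\sin(u/p)}{u/p}\right)^p,\qquad
  N_p=\int_0^\infty u^{2\alpha-1}W_p(u)\,du,
\end{equation}
and $p$ is a large even integer. This is a finite range decomposition of the kind
introduced in \cite{brydges}, in the wave equation form of Bauerschmidt
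\cite{bauerschmidt}. The covariance $g_D(A)$ has range $\theta$, and $g_L(A)$ is
the covariance of a much smoother field. Letting $p$ grow like $\theta r^{1/d}$
gives exponential accuracy, much as in Ewald summation \cite{ewald}.

\begin{prop}\label{prop:exp}
Let $0<\theta\le1$ and $r\ge C\theta^{-d}$. There are two covariance functions on
$\Omega$, one of rank at most $r$ and one of range $\theta$, with the following
property. For every finite set of distinct sites, separated or not, their
matrices $\m L$ and $\m D_0$ satisfy
\[
  \KL(\Sig\,\|\,\m L+\m D_0+\tau^2\m I)\lesssim\theta^{-d}\exp\{-c\,\theta r^{1/d}\}.
\]
\end{prop}

Below the transition, the modes with index between $r$ and $M$ belong to neither
component. We cover them by adding to $\m D$ a compactly supported term of rank
$O(M)$ with deliberately large variance. Overstating a variance costs only a
logarithm in the divergence, which leads to the next bound.

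\begin{prop}\label{prop:inflate}
For all $r$ and $m$, a model of the type described in Theorem~\ref{thm:main}, with
rank at most $r-1$, has $\KL(\Sig\|\m F)\lesssim M\log(2+r\gamma/M)$.
\end{prop}

\section{Choice of Rank and Range}

\subsection{Behavior Below the Transition}

Table~\ref{tab:regimes} evaluates $\Phi$. When the nugget is small, the error is
inversely proportional to $m$, up to a logarithm, and depends on the rank only
through that logarithm. This holds for the best possible basis, and is consistent
with the observation in \cite{fsbgl} that the small-scale component mattered and
the basis did not. When the nugget is large the roles are reversed, and $m$ has no
effect on the order.

\begin{table}[h]
\centering
\begin{tabular}{c|c}
Nugget variance & Order of $\mathcal E(r,m)$\\ \hline
$\tau^2\le s_M$ & $(n/m)\log\{n/(rm)\}$\\
$s_M\le\tau^2\le s_r$ & $(n/m)\log(1+m\,r^{-2\nu/d}/\tau^2)$\\
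$s_r\le\tau^2$ & $n^2r^{-1-4\nu/d}/\tau^4$
\end{tabular}
\caption{The smallest divergence of a full-scale model when $rm\le c_0n$.}
\label{tab:regimes}
\end{table}

\subsection{The Budget of an Accurate Model}

The usual implementation of \eqref{eq:fs} stores of order $n(r+m)$ numbers and
takes at least of order $n(r^2+m^2)$ operations for a likelihood and its gradient
\cite{gyger}. Call $b=r+m$ the budget, and call a sequence of models
\emph{accurate} if $\KL(\Sig\|\m F)\to0$ as $n\to\infty$.

\begin{cor}\label{cor:budget}
Let $\tau\ge0$ be fixed.
\begin{enumerate}
\item[(a)] If $\tau=0$ or $\nu\le3d/4$, accurate models need $b\gtrsim\sqrt n$,
and they exist with $r\asymp m\asymp\sqrt n(\log n)^{d/2}$.
\item[(b)] If $\tau>0$ and $\nu>3d/4$, accurate models exist if and only if
$b/n^{2d/(4\nu+d)}\to\infty$, and they can then be chosen with $m=1$.
\item[(c)] In the setting of Theorem~\ref{thm:main}(c), with $m$ the largest
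number of sites within distance $\theta$ of a site, accurate models need
$b\gtrsim\sqrt n(\log n)^{d/2}$.
\end{enumerate}
\end{cor}

With $m=1$ and fixed $\tau>0$, Table~\ref{tab:regimes} shows that the rank must
have order at least $\min\{n,n^{2d/(4\nu+d)}\}$. In the plane, therefore, the sparse
component saves a power of $n$ exactly when $\nu<3/2$. The value
$\nu\approx0.63$ fitted in \cite{fsbgl} is well inside this range. Throughout the
range, however, an accurate model takes at least of order $n^2$ operations in the
usual implementation. When $\tau=0$ and $b\le c\sqrt n$,
Proposition~\ref{prop:lower} shows that a single realization distinguishes the
model from the truth with error probability $e^{-c\sqrt n}$.

\subsection{Comparison with Extant Approaches}

The closest earlier result is that of Stein \cite{stein14}, in which $\m D$ is a
multiple of the identity. Divergence bounds for other low-rank methods are given
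in \cite{burt,daskalakis}. For sparse covariances alone, \cite{du} treats
likelihood inference with a fixed taper, and \cite{kassi} treats the posterior
obtained by truncating a rescaled kernel. For the two components together,
\cite{sang} gives numerical comparisons and \cite{gyger} analyzes iterative
solvers. None of these bounds the error of the best sum of the two.

Lower bounds for low-rank plus sparse matrices are studied in complexity theory
under the name of rigidity \cite{valiant}. Our use of singular values is in the
spirit of \cite{lokam}, although here the entries of $\m D$ are unbounded and the
error is measured relative to $\Sig$. The proof of Theorem~\ref{thm:main}(c) uses
the classical reflection positivity of the free field \cite{glimm}.

\section{Discussion}

On the sphere with constant $\kappa$, the model of Proposition~\ref{prop:exp} has
spherical harmonics as its basis, a diagonal $\m Q$, and an isotropic compactly
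supported residual. It is thus an FSBGL model, with \eqref{eq:split} in place of
the tapered Mat\'ern residual. For a nonstationary field the residual in our
construction is nonstationary as well. We do not claim that a predictive process
with a tapered residual attains the same rate. Because the proposition allows
arbitrary sites, the chain rule for divergences extends its bound to the expected
divergence between predictive distributions.

Theorem~\ref{thm:main} bounds the rank, and a basis of high rank need not be
stored as a dense matrix. If $m$ is only a power of $\log n$, the theorem shows
that an accurate model without a nugget needs nearly $n$ basis functions. Such a
model is practical only if the basis and the coefficient model have further
structure. This is an argument for the local bases and sparse precision matrices
of \cite{nychka,bgl,fsbgl}. Multiresolution and sparse inverse Cholesky
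approximations \cite{katzfuss,schafer} are likewise not subject to the $\sqrt n$
limit on the budget.

Some questions remain open. For arbitrary sparsity patterns, for integer $\alpha$,
or with a nugget, we have no matching lower bound above the transition. The budget
in Corollary~\ref{cor:budget}(a) is then determined only up to the factor
$(\log n)^{d/2}$. Our criterion also concerns the whole likelihood, and a
particular prediction or parameter estimate may be adequate at a smaller budget.

\section{Conclusion}

The accuracy of full-scale models for Whittle--Mat\'ern fields is governed by the
product of the rank and the number of neighbors. While that product is below the
number of sites, no choice of basis, graph or sparsity pattern improves on the
order $\Phi$, and compactly supported models attain it. Once the product exceeds
the number of sites, a suitable division of the spectrum makes the error
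exponentially small.

\appendix
\section{Proofs and Derivations}\label{app}

\subsection{Preliminaries}

Let $w_i>-1$ be the eigenvalues of $\Sig^{-1}(\m F-\Sig)$, and put
$\psi(z)=\min\{z,z^2\}$. Then
\begin{equation}\label{eq:klw}
  \KL(\Sig\|\m F)=\frac12\sum_i\left\{\log(1+w_i)-\frac{w_i}{1+w_i}\right\}
  \gtrsim\sum_i\log(1+w_i^2).
\end{equation}
If $1+w_i=1/(1+z)$ with $z\ge0$, the $i$th term in braces is
$z-\log(1+z)\asymp\psi(z)$. One minus the total variation distance is at most the
Hellinger affinity, which is
\begin{equation}\label{eq:aff}
  \prod_i\left\{\cosh\left(\tfrac12\log(1+w_i)\right)\right\}^{-1/2}
  \le\exp\Big(-c\sum_i\min\{1,w_i^2\}\Big).
\end{equation}
Restricting both quadratic forms to a subspace amounts to marginalizing, so it
cannot increase either distance.

Write $\|u\|_t=\|A^tu\|_{L^2}$, which is equivalent to the Sobolev norm of order
$t$. The reproducing kernel norm of $Z$ is $\|\cdot\|_\alpha$. Let $S$ denote
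evaluation at the sites, and fix an integer $k\ge\alpha$. Let $\chi$ be a smooth
compactly supported function equal to $1$ on $\Omega$, so that $\chi\equiv1$ on a
closed manifold. We use two standard facts. The kernel of $1_{[0,\Lambda]}(A)$ is
$O(\Lambda^d)$ on the diagonal \cite{hormander}, and the kernel of $\cos(tA)$
vanishes at distances greater than $|t|$ \cite{cgt}.

For $0\le g(\lambda)\le\lambda^{-2\alpha}$, let $X_g$ be the Gaussian field with
covariance $g(A)$. If $g\le\bar g$ and $g$ vanishes outside $[\Lambda,2\Lambda]$,
the first fact gives
\begin{equation}\label{eq:shell}
  \Var X_g(x)\lesssim\bar g\,\Lambda^d,\qquad
  \E\|\chi X_g\|_j^2\lesssim\bar g\,\Lambda^{d+2j},\quad j=0,\dots,k.
\end{equation}
Disjoint parts of the spectrum are independent, so these bounds add over dyadic
intervals.

\begin{lem}\label{lem:trunc}
There is a constant $C_1$ with the following property. Let $r\ge0$ and
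$\Lambda=(r/C_1)^{1/d}$. Then $X_g=T+R$, where $T$ and $R$ are independent and the
covariance of $T$ has rank at most $r$. The covariance of $R$ is dominated by that
of $X_g$, and also by that of $X_{g1_{(\Lambda,\infty)}}+U$, for a field $U$ with
\[
  \sup_{x\in\Omega}\Var U(x)+\E\|\chi U\|_k^2\lesssim e^{-\Lambda}.
\]
In particular,
$\sup_{x\in\Omega}\Var R(x)+\E\|\chi R\|_0^2\lesssim(1+r)^{-2\nu/d}$.
\end{lem}

\begin{proof}
Let $X^{\rm lo}$ be the part of $X_g$ with spectrum in $[0,\Lambda]$. If
$\Lambda<1$, put $T_0=0$. Otherwise, on a closed manifold put $T_0=X^{\rm lo}$,
which is a combination of $O(\Lambda^d)$ eigenfunctions. On $\R^d$, let $T_0$ be
the Taylor polynomial of $X^{\rm lo}$ at the origin of degree less than
$q=\lceil C\Lambda\rceil$, which has $O(\Lambda^d)$ coefficients. For
$|\omega|\le\Lambda$ and $x$ in the support of $\chi$, the $j$th derivatives of the
Taylor remainder of $e^{i\omega\cdot x}$ are at most
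$\Lambda^j(\Lambda|x|)^{q-j}/(q-j)!$. This is $O(e^{-\Lambda})$ for $j\le k$ if $C$
is large. In every case $U=X^{\rm lo}-T_0$ has the stated bound.

Now take $T=\E(X_g\mid T_0)$. The dominations hold because the conditional
expectation predicts every linear functional of $X_g$ at least as well as $0$ or
$T_0$ does. The last claim follows from \eqref{eq:shell}, since $2\alpha-d=2\nu$.
\end{proof}

\begin{lem}\label{lem:eig}
Let $\lambda_j(\cdot)$ denote the $j$th largest eigenvalue.
\begin{enumerate}
\item[(a)] For any $n$ sites in $\Omega$, $\lambda_j(\m K)\lesssim s_j$ for all $j$.
\item[(b)] If $I$ indexes at least $n/4$ of the separated sites and $j\le cn$,
then $\lambda_j(\m K_I)\gtrsim s_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:trunc} with $r=j$, $\m K$ is a matrix of rank at most $j$
plus a positive semidefinite matrix with trace $O(nj^{-2\nu/d})$. Hence
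$\lambda_{2j}(\m K)\lesssim nj^{-1-2\nu/d}=s_j$. Also
$\lambda_1(\m K)\le\tr\,\m K\lesssim n$.

(b) Let $\rho=(c/j)^{1/d}\ge n^{-1/d}$. Cover $\Omega$ by $O(\rho^{-d})$ balls of
radius $\rho$ with $\rho$-separated centers. Each contains $O(n\rho^d)$ sites, so
at least a multiple of $\rho^{-d}$ of them contain at least a multiple of
$n\rho^d$ sites of $I$. If $c$ is small, we can choose $j$ such balls with centers
at least $5\rho$ apart. Take smooth bumps $\phi_i$ equal to $1$ on these balls and
supported in the doubled balls, and put $u=\sum_ia_i\phi_i$. Interpolating between
$\|u\|_0$ and $\|u\|_k$ gives $\|u\|_\alpha^2\lesssim\rho^{d-2\alpha}|a|^2$, while
$|S_Iu|^2\gtrsim n\rho^d|a|^2$. Since $\m K_I=S_IS_I^*$, with the adjoint taken for
$\|\cdot\|_\alpha$, the min-max principle gives
$\lambda_j(\m K_I)\gtrsim n\rho^{2\alpha}\asymp s_j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

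We will use an elementary bound. If every column of a matrix $\m B$ has at most
$\ell$ nonzero entries and every row has Euclidean norm at most $y$, then
\begin{equation}\label{eq:sparsenorm}
  |\m Bv|^2\le y^2\sum_i\sum_{j:\m B_{ij}\ne0}v_j^2\le\ell y^2|v|^2 .
\end{equation}

At least $n/2$ rows of $\m D$ have at most $2m$ nonzero entries. Restrict all
matrices to these indices and put $\m E=\m D-\tau^2\m I$. Each row and column of
$\m E$ has at most $3m$ nonzero entries. By Lemma~\ref{lem:eig}(b) there is a
constant $a>0$ with $\lambda_{2r}(\m K_I)\ge as_r$ whenever $|I|\ge n/4$. Fix $h$
with
\begin{equation}\label{eq:hrange}
  C_2s_M\le h\le as_r/2,
\end{equation}
where $C_2\ge1$ is chosen below. This interval is nonempty when $c_0$ is small, and
we also take $c_0\le1/100$. Call a row of $\m E$ \emph{heavy} if its norm exceeds
$y=h/\sqrt{3m}$, and \emph{light} otherwise. At least $n/4$ rows are of one kind.

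\paragraph{Many light rows} Let $I$ index the light rows. By
\eqref{eq:sparsenorm}, $\|\m E_I\|\le h$, so the form $\m F_I$ is at most
$\tau^2+h$ on the kernel of $\m L_I$. The form $\Sig_I$ is at least $\tau^2+as_r$
on a subspace of dimension $2r$. The two subspaces intersect in dimension at least
$r$, and on the intersection
\[
  \Sig\succeq(1+z)\m F,\qquad z=\frac{as_r}{2(\sigma^2+h)} .
\]
It follows that
\begin{equation}\label{eq:light}
  \KL(\Sig\|\m F)\gtrsim r\,\psi(z).
\end{equation}

\paragraph{Many heavy rows} Form $\m B$ from $\m E$ by shrinking each heavy row to
norm $y$ and setting each light row to zero. Then $\|\m B\|\le h$ by
\eqref{eq:sparsenorm}, and $\|\m B\|_F^2\ge ny^2/4=Mh^2/12$. Write $\varsigma_i$ for
the $i$th largest singular value. Since $\m B$ is $\m E$ multiplied by a
contraction, $\varsigma_i(\m B)\le\min\{h,\varsigma_i(\m E)\}$. Therefore
\[
  \sum_i\min\{h,\varsigma_i(\m E)\}^2\ge Mh^2/12 .
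\]

Let $\Pi$ be the orthogonal projection onto the subspace $V$ of vectors that lie in
the kernel of $\m L$ and are orthogonal to the leading $\lfloor M/100\rfloor$
eigenvectors of $\m K$. The codimension of $V$ is at most $M/50$, so
$\m E-\Pi\m E\Pi$ has rank at most $M/25$. By interlacing,
\[
  \sum_i\min\{h,\varsigma_i(\Pi\m E\Pi)\}^2\ge Mh^2/12-Mh^2/25\ge Mh^2/25 .
\]
Now $\Pi(\m F-\Sig)\Pi=\Pi\m E\Pi-\Pi\m K\Pi$, and Lemma~\ref{lem:eig}(a) gives
$\|\Pi\m K\Pi\|_F^2\lesssim Ms_M^2$. Mirsky's inequality \cite{mirsky} says that the
Euclidean distance between the singular value vectors of two matrices is at most
their Frobenius distance. If $C_2$ is large, the numbers
$t_i=\min\{h,\varsigma_i(\Pi(\m F-\Sig)\Pi)\}$ therefore satisfy
\[
  \sum_it_i^2\ge Mh^2/100 .
\]
On $V$ the form $\Sig$ is $O(\sigma^2)$, again by Lemma~\ref{lem:eig}(a). The
relative eigenvalues on $V$, ordered by modulus, thus have
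$|w_i|\gtrsim t_i/\sigma^2$. Since $t_i\le h$, \eqref{eq:klw} and concavity of the
logarithm give
\begin{equation}\label{eq:heavy}
  \KL(\Sig\|\m F)\gtrsim\sum_i\frac{t_i^2}{h^2}\log\left(1+\frac{h^2}{\sigma^4}\right)
  \gtrsim M\log\left(1+\frac{h^2}{\sigma^4}\right).
\end{equation}

\paragraph{Choice of $h$} Take
$h=\min\{as_r/2,\ C_2\sigma^2(1+r\gamma/M)^{1/2}\}$, which satisfies
\eqref{eq:hrange}. Then
\[
  h^2/\sigma^4\gtrsim\min\{\gamma^2,1+r\gamma/M\}\ge r\psi(\gamma)/M,
\]
so \eqref{eq:heavy} is at least a multiple of $\Phi$. In \eqref{eq:light} we have
$z\gtrsim\gamma(1+r\gamma/M)^{-1/2}$. If $r\gamma\le M$, then
$r\psi(z)\gtrsim r\psi(\gamma)\ge\Phi$. If $r\gamma>M$, then
$z\gtrsim(\gamma M/r)^{1/2}\ge1$, and
$r\psi(z)\gtrsim M(r\gamma/M)^{1/2}\ge\Phi$.

For total variation, take $h=\min\{as_r/2,\ C_2\sigma^2\}$ instead. In the light
case $z\gtrsim\gamma$, and in the heavy case $h/\sigma^2\gtrsim\min\{1,\gamma\}$.
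In both cases $\sum_i\min\{1,w_i^2\}\gtrsim r\min\{1,\gamma^2\}$ on the subspace
considered, and \eqref{eq:aff} applies. \qed

\subsection{Proof of Proposition \ref{prop:exp}}

Fix an even integer $p_0>2k+d$, and let $p\ge p_0$ be even. The function $W_p$ is
nonnegative, and it is the characteristic function of the mean of $p$ independent
uniform variables on $[-1,1]$. Hence $g_D(A)$ is a mixture of the operators
$\cos(tA)$ with $|t|\le\theta$, and its kernel has range $\theta$. Let $\m D_0$ be
the matrix of this kernel at the sites.

The function $g_L$ is the integral in \eqref{eq:split} taken over
$(\theta,\infty)$, so it is nonnegative. We have $W_p(u)\ge1/2$ for $0\le u\le1$,
$W_p(u)\le(p/u)^p$, and $1\lesssim N_p\lesssim p^{2\alpha}$. Consequently
\begin{equation}\label{eq:gbounds}
  g_D(\lambda)\gtrsim p^{-2\alpha}\min\{\theta,1/\lambda\}^{2\alpha},\qquad
  g_L(\lambda)\lesssim\theta^{2\alpha}\left(\frac p{\theta\lambda}\right)^p,
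\end{equation}
with constants independent of $p$. Define
$[u]^2=\theta^{-2\alpha}(\|u\|_0^2+\theta^{2k}\|u\|_k^2)$. By the first bound in
\eqref{eq:gbounds} and the minimum norm property of kernel interpolation, $\m D_0$
is invertible and
\begin{equation}\label{eq:rkhs}
  (Su)^T\m D_0^{-1}(Su)\le\langle u,g_D(A)^{-1}u\rangle\lesssim p^{2\alpha}[u]^2 .
\end{equation}

Let $\Lambda=(r/C_1)^{1/d}$. By hypothesis we may assume $\theta\Lambda\ge8p_0$, and
we choose an even $p$ between $\theta\Lambda/8$ and $\theta\Lambda/4$. Apply
Lemma~\ref{lem:trunc} with $g=g_L$, and let $\m L$ and $\m R$ be the covariance
matrices of $T$ and $R$. With $\m F=\m L+\m D_0+\tau^2\m I$ we have
$\Sig=\m F+\m R\succeq\m F$. Thus, by \eqref{eq:rkhs},
\[
  2\,\KL(\Sig\|\m F)\le\tr(\m F^{-1}\m R)\le\E\,(SR)^T\m D_0^{-1}(SR)
  \lesssim p^{2\alpha}\,\E[\chi R]^2 .
\]
For $\lambda\ge\Lambda$, \eqref{eq:gbounds} gives
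$g_L(\lambda)\lesssim\theta^{2\alpha}4^{-p}(\Lambda/\lambda)^p$. Summing
\eqref{eq:shell} over the intervals $[2^i\Lambda,2^{i+1}\Lambda]$ and adding the
contribution of $U$,
\[
  \E[\chi R]^2\lesssim\theta^{-d}(\theta\Lambda)^{d+2k}4^{-p}
  +\theta^{-2\alpha}e^{-\Lambda}.
\]
Since $1\le1/\theta\le\Lambda$, the last term is $O(e^{-\theta\Lambda/2})$. The
powers of $p\asymp\theta\Lambda$ are absorbed by the exponentials. \qed

\subsection{Proof of Proposition \ref{prop:inflate}}

Take $\theta=cM^{-1/d}$, with $c$ so small that every ball of radius $8\theta$
contains at most $m$ sites. Use \eqref{eq:split} with $p=p_0$. Apply
Lemma~\ref{lem:trunc} with $g=g_L$ and rank $r-1$, and define $\m L$, $\m R$ and
$\m D_0$ as before. The lemma, \eqref{eq:shell} and \eqref{eq:gbounds} give
\begin{equation}\label{eq:Rbounds}
  \E\|\chi R\|_0^2\lesssim r^{-2\nu/d},\qquad
  \E\|\chi R\|_k^2\lesssim\theta^{2\alpha-2k-d}.
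\end{equation}
The second sum is dominated by the dyadic intervals near $1/\theta$, because
$d+2k>2\alpha$ and $p_0>d+2k$.

Cover the space by balls $B_i$ of radius $2\theta$ centered at a maximal
$\theta$-separated set. Take a subordinate partition of unity $\phi_i$ whose $j$th
derivatives are $O(\theta^{-j})$. Let $\Pi_i$ be the $L^2(B_i)$ projection onto
polynomials of degree less than $k$ in normal coordinates. Put
$Pu=\sum_i\phi_i\Pi_iu$, where the sum is over the balls that meet the support of
$\chi$. Then $P$ has rank $O(M)$. The Bramble--Hilbert lemma and inverse estimates
for polynomials \cite[Chapter 4]{brenner} give
\begin{equation}\label{eq:P}
  [u-Pu]^2\lesssim\theta^{2k-2\alpha}\|u\|_k^2,\qquad
  [Pu]^2\lesssim\theta^{-2\alpha}\|u\|_0^2,\qquad
  |SPu|^2\lesssim n\|u\|_0^2 .
\end{equation}
The first bound is for $u$ supported in the support of $\chi$, and the others hold
for all $u\in L^2$. The third follows from
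$|Pu(x)|^2\lesssim\theta^{-d}\int_{B(x,4\theta)}u^2$ and the bound on the number of
sites in a ball.

Let $\m G=(SP)(SP)^*$, with the adjoint taken in $L^2$. This matrix is positive
semidefinite, has rank $O(M)$, and vanishes beyond distance $8\theta$. Define
\[
  \m F_0=\m L+\m D_0+\tau^2\m I,\qquad \m F=\m F_0+\beta\m G,\qquad
  \beta=\theta^dr^{-2\nu/d}.
\]
Then $\m F\in\mathcal F(r,m)$. Since $\Sig=\m F_0+\m R$,
\begin{equation}\label{eq:twoterms}
  2\,\KL(\Sig\|\m F)\le\tr(\m F^{-1}\m R)+\log\det(\m I+\beta\m F_0^{-1}\m G).
\end{equation}

For a surjective linear map $B$, the quantity $v^T(BB^*)^{-1}v$ is the smallest
squared norm of a solution of $Bf=v$. Apply this to $\m D_0+\beta\m G\preceq\m F$
and the decomposition $SR=SP(\chi R)+S(\chi R-P\chi R)$. With \eqref{eq:rkhs},
\eqref{eq:Rbounds} and \eqref{eq:P}, we obtain
\[
  \tr(\m F^{-1}\m R)\lesssim\beta^{-1}\E\|\chi R\|_0^2+\E[\chi R-P\chi R]^2
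  \lesssim\theta^{-d}\asymp M .
\]
The largest eigenvalue of $\m F_0^{-1}\m G$ is the supremum of
$(SPu)^T\m F_0^{-1}(SPu)$ over $\|u\|_0=1$. Using $\m F_0\succeq\m D_0$ and
$\m F_0\succeq\tau^2\m I$ in turn, \eqref{eq:rkhs} and \eqref{eq:P} bound it by a
multiple of $\min\{\theta^{-2\alpha},n/\tau^2\}\asymp n/\sigma^2$. Finally
$\beta n/\sigma^2\asymp r\gamma/M$. The second term of \eqref{eq:twoterms} is
therefore $O(M\log(2+r\gamma/M))$. \qed

\subsection{Proof of Theorem \ref{thm:main}(a) and (b)}

Suppose $\tau>0$, and let $\m F$ be $\tau^2\m I$ plus the leading $r-1$ terms of the
eigendecomposition of $\m K$. By Lemma~\ref{lem:eig}(a) and $2\alpha>d$,
\begin{equation}\label{eq:lowrank}
  \KL(\Sig\|\m F)\lesssim\sum_{j\ge r}\psi(s_j/\tau^2)\lesssim r\,\psi(s_r/\tau^2).
\end{equation}

The lower bound in (a) is Proposition~\ref{prop:lower}. If $r\gamma>M$, then
$\gamma>1$ and Proposition~\ref{prop:inflate} gives the upper bound. Suppose
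instead that $r\gamma\le M$, that is, $rs_r\le M(\tau^2+s_M)$. For small $c_0$ we
have $rs_r=(M/r)^{2\nu/d}Ms_M\ge2Ms_M$, and so $\tau^2\ge s_M$. Then
$s_r/\tau^2\le2\gamma$, and \eqref{eq:lowrank} is $O(r\psi(\gamma))=O(\Phi)$.

For (b), take $\theta$ as in the proof of Proposition~\ref{prop:inflate}. If
$r\ge C\theta^{-d}$, use Proposition~\ref{prop:exp}. Otherwise $r\asymp M$ and
$r\gamma/M\le(M/r)^{2\nu/d}\lesssim1$, so Proposition~\ref{prop:inflate} gives
$O(M)$. \qed

\subsection{Proof of Theorem \ref{thm:main}(c)}

We construct two families of contrasts, supported on sets more than $\theta$ apart,
whose cross-covariance matrix is far from every matrix of rank $r$.

\paragraph{Two properties of the kernel} Let $\rho\in(2\theta,3\theta]$ be a
multiple of the grid spacing, and measure lengths in units of $\rho$. The
covariance function becomes $\rho^{2\nu}H(z)$, where $H$ is the kernel of
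$(\mu^2-\Delta)^{-\alpha}$ and $\mu=\kappa\rho\le1$. Thus
\[
  H(z)=c\int_0^\infty t^{\nu-1}e^{-\mu^2t-|z|^2/(4t)}\,dt .
\]
For a multi-index $a$, Cram\'er's inequality for Hermite polynomials gives
$|\partial^ae^{-|z|^2/(4t)}|\le C^{|a|}\sqrt{|a|!}\,t^{-|a|/2}e^{-|z|^2/(8t)}$.
Integrating in $t$, we find that uniformly in $\mu$,
\begin{equation}\label{eq:deriv}
  |\partial^aH(z)|\le C^{|a|}\,|a|!\,|z|^{2\nu-|a|},\qquad|a|\ge2\nu+1 .
\end{equation}

Write $\alpha=j+\beta$ with $j$ an integer and $0<\beta<1$, and write $z=(z_1,z')$.
We have $v^{-\beta}=c\int_0^\infty t^{-\beta}(v+t)^{-1}dt$ for $v>0$, and
$(\omega_1^2+u^2)^{-1}$ is the Fourier transform of $e^{-u|z_1|}/(2u)$. Substituting
$u^2=\mu^2+|\xi|^2+t$ gives, for $z_1>0$,
\begin{equation}\label{eq:reflect}
  (\mu^2-\Delta)^jH(z)=c\int_{\R^{d-1}}\int_{u>\sqrt{\mu^2+|\xi|^2}}
  \frac{e^{-uz_1+i\xi\cdot z'}}{(u^2-\mu^2-|\xi|^2)^\beta}\,du\,d\xi,\qquad c>0 .
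\end{equation}

\paragraph{The contrasts} We will choose a small constant $\eta\le1/(10d)$, then a
large integer constant $B$, and then an integer $q\asymp\theta r^{1/d}$ with
$q\ge\max\{4j,2\nu+d+1\}$. Let $h$ be a multiple of the grid spacing with
$\eta/2\le qh\le\eta$. Such an $h$ exists because $r\le cn$. Let $T_l$ be
translation by $h$ in coordinate $l$. For the $q^d$ multi-indices with
$q\le a_1<2q$ and $0\le a_l<q$ for $l\ge2$, define
\[
  \nabla^a=\prod_{l=1}^d\left(\frac{T_l-1}{qh}\right)^{a_l}.
\]
Define $\tilde\nabla^a$ in the same way, with $T_1^{-1}$ in place of $T_1$. Each of
these is $\pm q^{-|a|}$ times an average of $\partial^a$ over points within $2\eta$
in each coordinate.

Let $\Gamma f(x)$ be $(\mu^2-\Delta)^j$ applied at $x$ to the tensor product Lagrange
interpolant of $f$ on $x+h\{0,\dots,q-1\}^d$. This rule is exact on polynomials of
degree less than $q$. By the Lagrange formula, the absolute values of its weights
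sum to at most $C^qh^{-2j}$.

Choose grid points $y_i$ on a lattice of spacing $B$, staying away from the boundary
of the cube. Their number is of order $\theta^{-d}$, because $\theta\le c$. Let the
columns of $\m U$ be the weight vectors of $\Gamma\tilde\nabla^a$ at $y_i$, and let
the columns of $\m V$ be those of $\nabla^a$ at $y_i+e_1$. Every site used by $\m U$
is at distance at least $1/2$ from every site used by $\m V$. This exceeds $\theta$
in the original units, so $\m U^T\m F\m V=\m U^T\m L\m V$ has rank at most $r$. We
next bound the smallest singular value of $\rho^{-2\nu}\m U^T\m K\m V$, which has one
$q^d\times q^d$ block for each pair $(i,i')$.

\paragraph{Diagonal blocks} Let $\m N$ be a diagonal block with $\Gamma$ replaced by
$(\mu^2-\Delta)^j$. Put $\zeta_1=(e^{-uh}-1)/(qh)$ and
$\zeta_l=(e^{i\xi_lh}-1)/(qh)$ for $l\ge2$. By \eqref{eq:reflect}, $\m N$ is
symmetric and
\[
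  v^T\m Nv=c\iint\Big|\sum_av_a\zeta^a\Big|^2
  \frac{e^{-u}\,du\,d\xi}{(u^2-\mu^2-|\xi|^2)^\beta}.
\]
Keep only the box $2dq\le u\le3dq$, $\xi\in[0,q]^{d-1}$. There the weight is at least
$e^{-Cq}$, and $|\zeta_1|\ge1$, so the common factor $\zeta_1^q$ may be dropped. After
rescaling each side of the box to $[0,1]$, each $\zeta_l$ is a bounded curve
$\zeta(t)$ with $|\zeta(t)-\zeta(t')|\ge c|t-t'|$.

For such a curve and a polynomial $f$ of degree less than $q$, Lagrange interpolation
at $\zeta(t+i/q)$, $0\le i<q$, bounds the sum of the squared coefficients of $f$ by
$C^q\sum_i|f(\zeta(t+i/q))|^2$. Integrating over $0\le t\le1/q$ bounds it by
$C^q\int_0^1|f(\zeta(t))|^2dt$. Applying this in each variable gives
\[
  v^T\m Nv\ge e^{-C_3q}|v|^2,
\]
where $C_3$ does not depend on $\eta$ or $B$.

To restore $\Gamma$, consider an entry as a function of the point at which $\Gamma$ is
applied. By \eqref{eq:deriv}, its derivatives of order $q$ are at most $(Cq)^q$. Its
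Taylor remainder of order $q$ at the nodes of $\Gamma$ is therefore at most
$(C\eta)^q$. The entry changes by at most $(C\eta)^qh^{-2j}\le(C\sqrt\eta)^q$, since
$q\ge4j$. Fix $\eta$ so small that each diagonal block differs from $\m N$ by at most
$e^{-C_3q}/4$ in spectral norm.

\paragraph{Off-diagonal blocks} Every entry involves a derivative of $H$ of order at
least $2q$. By \eqref{eq:deriv}, the entries of block $(i,i')$, $i\ne i'$, are at most
$C^q|y_i-y_{i'}|^{2\nu-2q}$, where $C$ now depends on $\eta$. The absolute row and
column sums over these blocks are then at most $(C/B)^q$. Fix $B$ so that this is at
most $e^{-C_3q}/4$. All singular values of $\m U^T\m K\m V$ are now at least
$\rho^{2\nu}e^{-C_3q}/2$.

\paragraph{The divergence} Let $M'=\lceil\theta^{-d}\rceil$. Take
$q=\lceil C\theta r^{1/d}\rceil$, with $C$ so large that $\m U$ has at least $r+3M'$
columns. Let $I$ index the sites used by the contrasts, so that
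$|I|\lesssim M'q^d$. Columns belonging to different $y_i$ have disjoint supports, and
hence $\|\m U\|,\|\m V\|\le C^q$. Since $\m U^T\m F\m V$ has rank at most $r$, the
matrix $\m K_I-\m F_I$ has at least $3M'$ singular values greater than
$\theta^{2\nu}e^{-Cq}$.

At least $M'$ of them remain after compression to the orthogonal complement of the
leading $M'$ eigenvectors of $\m K_I$. On this subspace Lemma~\ref{lem:eig}(a) bounds
$\m K_I$ by a multiple of $|I|(M')^{-2\alpha/d}\lesssim q^d\theta^{2\nu}$. Thus $M'$
of the relative eigenvalues have modulus at least $e^{-Cq}$, and \eqref{eq:klw}
completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:budget}}

A model of budget $b$ belongs to $\mathcal F(b,b)$. If $b^2\le c_0n$, then
Theorem~\ref{thm:main}(a) applies with $r=m=b$, and
$\gamma\ge\frac12\min\{1,s_b/\tau^2\}$. Hence
\[
  \mathcal E(b,b)\gtrsim b\min\{1,\gamma^2\}
  \gtrsim\min\left\{b,\ n^2\tau^{-4}b^{-(4\nu+d)/d}\right\}.
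\]
This proves necessity in (a) and (b). Sufficiency in (a) follows from
Theorem~\ref{thm:main}(b) with $r=m=\lceil C\sqrt n(\log n)^{d/2}\rceil$, and
sufficiency in (b) follows from \eqref{eq:lowrank}.

For (c), a model of budget at most $b=c\sqrt n(\log n)^{d/2}$ has rank at most $b$
and range at most $\theta=C(b/n)^{1/d}$. Theorem~\ref{thm:main}(c) bounds its
divergence below by a multiple of $(n/b)\exp\{-Cc^{2/d}\log n\}$, which tends to
infinity if $c$ is small. \qed

\end{document}
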